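\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[On the Barannikov-Kontsevich theorem]{On the
Barannikov-Kontsevich theorem in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a function with proper critical locus on a smooth variety
$X$ over an algebraically closed field of characteristic $p>0$.  We
show that if $X$ is quasi-$F$-split, then the twisted de Rham complex
of $f$ is quasi-isomorphic to the Frobenius twist of the Koszul
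complex of $df$.  The same holds if $X$ is a complete intersection in
a smooth quasi-$F$-split variety to which $f$ extends.  No condition
is imposed on $p$, on the dimension of $X$, or on the singularities of
the critical locus.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, let $X$ be a smooth variety
of dimension $n$ over $k$, and let $f\in\Gamma(X,\cO_X)$.  The
operator $d+df\wedge$ on $\Omega^\bullet_X$ defines the {\it twisted
de Rham complex of\/} $f$.  The operator $df\wedge$ defines a Koszul
complex, whose top cohomology is locally the Jacobian ring of $f$.
Suppose that the zero scheme $Z$ of $df$ is proper.  When $k={\bf C}$
and $X$ is quasi-projective, the theorem of Barannikov and Kontsevich
asserts that
\begin{equation}\label{BK}
\dim_k H^m(X,(\Omega^\bullet_X,d+df\wedge)) =
\dim_k H^m(X,(\Omega^\bullet_X,df\wedge))\quad\text{for all $m$}
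\end{equation}
(see Sabbah \cite{S} and Ogus-Vologodsky \cite{OV}).  For $f=0$ this
is the degeneration of the Hodge-de Rham spectral sequence.

In characteristic $p>0$ equation (\ref{BK}) can fail.  Deligne and
Illusie \cite{DI} proved it for $f=0$ when $X$ lifts to $W_2(k)$ and
$n\leq p$.  Ogus and Vologodsky \cite[Section 4.5]{OV} treated
nonzero $f$ under lifting hypotheses, for $p$ large in terms of $n$
and $f$.  Arinkin, C\u{a}ld\u{a}raru, and Hablicsek \cite{ACH} gave an
approach through derived intersections, which also requires $p$ to be
large.  For small $p$ a lifting is not enough:\ Petrov \cite{P1}
constructed a variety of dimension $p+1$ that lifts to $W(k)$ and
violates (\ref{BK}) with $f=0$.  On the other hand, he proved in
\cite{P2} that the de Rham complex of a smooth quasi-$F$-split variety
decomposes in every dimension.  Ishizuka and Yoshikawa \cite{IY} have
carried this further, for ordinary and logarithmic de Rham complexes,
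by means of a condition they call Hodge-Tate splitting.

We take up the corresponding problem for arbitrary $f$.  From now on
$k$ has characteristic $p>0$.  Recall that a variety $Y$ is {\it
quasi-$F$-split\/} (Yobuko \cite{Y}) if for some $e\geq1$ the map
\[ \cO_Y\to F_*W_e(\cO_Y)/p,\qquad a\mapsto[a]^p, \]
has an $\cO_Y$-linear retraction.  The case $e=1$ is that of Frobenius
split varieties, which include toric varieties, flag varieties, and
ordinary abelian varieties.

Let $Y$ be a smooth variety and $\Delta_Y$ a simple normal crossing
divisor on $Y$, possibly empty.  Let $E$ be a vector bundle of rank
$r\geq0$ on $Y$ and let $s$ be a section of $E$ that is transversal to
the zero section, both on $Y$ and on each stratum of $\Delta_Y$.  Its
zero scheme $X$ is smooth, say of dimension $n$, and
$\Delta=\Delta_Y\cap X$ has simple normal crossings.  (If $r=0$, then
$X=Y$.)  We write $F:X\to X'$ for the relative Frobenius and use a
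prime to denote Frobenius twists.  We shall prove the following.

\begin{theorem}\label{main}
Suppose that one of the following conditions holds: \\
{\bf (i)} $Y$ is quasi-$F$-split and $E$ is a direct sum of line
bundles; \\
{\bf (ii)} the total space of $E^\vee$ is quasi-$F$-split. \\
Let $f$ be the restriction to $X$ of a regular function on $Y$, and
suppose that the zero scheme $Z$ of
$df\in\Gamma(X,\Omega^1_X(\log\Delta))$ is proper.  Then there is an
isomorphism
\begin{equation}\label{iso}
F_*(\Omega^\bullet_X(\log\Delta),d+df\wedge)\cong
(\Omega^\bullet_{X'}(\log\Delta'),df'\wedge)
\end{equation}
in the derived category of $\cO_{X'}$-modules.
\end{theorem}

The line bundles in (i) are arbitrary, $X$ itself need not be
quasi-$F$-split, and $Z$ may be nonreduced and of any dimension.  For
example, take $Y={\bf P}^N\times{\bf A}^1$ and let $f$ be the second
projection.  The theorem then applies to every family of complete
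intersections in ${\bf P}^N$ defined by equations over ${\bf A}^1$
whose total space and generic fiber are smooth, whatever its singular
fibers may be.  In section 5 we deduce the following cohomological
statements.

\begin{corollary}\label{cor}
Keep the hypotheses of\/ {\rm Theorem \ref{main}} and write
$\Omega^\bullet=\Omega^\bullet_X(\log\Delta)$. \\
{\bf (a)} For all $m$, the spaces $H^m(X,(\Omega^\bullet,d+df\wedge))$
and $H^m(X,(\Omega^\bullet,df\wedge))$ have the same finite
dimension. \\
{\bf (b)} The $k[u]$-module $H^m(X,(\Omega^\bullet[u],ud+df\wedge))$
is free, of rank equal to this dimension. \\
{\bf (c)} If $L$ is a line bundle on $X$ that is ample on $Z$, then
\[ H^m(X,(\Omega^\bullet,df\wedge)\otimes L)=0\quad\text{for $m>n$.} \]
\end{corollary}

For $f=0$ and $X$ proper, Theorem \ref{main} says that the logarithmic
de Rham complex of $X$ decomposes.  When $r=0$ and $\Delta$ is empty
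this is contained in \cite{P2}.  In general the case $f=0$ belongs to
the subject of \cite{IY}, and we claim no priority for it.

In the Frobenius split case, Petrov starts from the fact, due to Bhatt
and to Vologodsky, that the de Rham complex decomposes after pullback
by $F$, and he then applies the splitting.  For $f\neq0$ a splitting
still produces a morphism between the two sides of (\ref{iso}), but
there is no reason for it to be invertible.  We get around this in two
steps, both based on the local formula of Proposition \ref{fiber}.
The properness of $Z$ shows that the morphism attached to $cf$ is
invertible for all but finitely many $c\in k$.  A convolution of the
resulting isomorphisms for $cf$ and $(1-c)f$ then gives one for $f$.
This settles the case $r=0$ in section 3.  In section 4 we reach the
general case through the function $f+\sum_j y_js_j$ on the total space
of $E^\vee$, using the double complex by which Adolphson and Sperber
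\cite{AS2} computed the Jacobian ring of a complete intersection.

\section{The de Rham complex and the $p$-curvature}

Throughout sections 2 and 3, $V$ is a smooth variety of dimension $n$
and $\Delta$ is a simple normal crossing divisor on $V$.  We identify
the underlying spaces of $V$ and $V'$, omit $F_*$ from the notation,
and put
\[ \cO=\cO_V,\quad \cO'=\cO_{V'},\quad \Omega^i=\Omega^i_V(\log\Delta),
\quad \Omega'^{\,i}=\Omega^i_{V'}(\log\Delta'). \]
For $f\in\Gamma(V,\cO)$, set
\[ \DR(f)=(\Omega^\bullet,d+df\wedge),\qquad
\Kos(f)=(\Omega'^{\,\bullet},df'\wedge). \]
These are complexes of locally free $\cO'$-modules of finite rank.
Let $Z$ be the zero scheme of $df\in\Gamma(V,\Omega^1)$.  For a closed
point $z$, let $k_z$ be the residue field of $\cO'$ at $z$, regarded
as a skyscraper sheaf.  The {\it fiber\/} at $z$ of a complex $C$ is
$C(z)=C\otimes^{\bf L}_{\cO'}k_z$.  By Nakayama's Lemma, a morphism of
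perfect complexes is an isomorphism if it is one on all fibers.

Near $z$, choose coordinates $x_1,\dots,x_n$ vanishing at $z$ such
that $\Delta$ is defined by $x_1\cdots x_l=0$.  Put
\begin{align*}
\delta_i&=x_i\,\partial/\partial x_i, & \omega_i&=dx_i/x_i, &
\eta_i&=dx_i/x_i & &\text{for $i\leq l$,}\\
\delta_i&=\partial/\partial x_i, & \omega_i&=dx_i, &
\eta_i&=x_i^{p-1}dx_i & &\text{for $i>l$.}
\end{align*}
For $S\subseteq\{1,\dots,n\}$, let $\eta_S$ and $\omega'_S$ denote the
exterior products over $i\in S$, taken in increasing order.  By the
Cartier isomorphism \cite[Theorem 4.12]{K}, the cohomology of $\DR(0)$
is free over $\cO'$ near $z$, with basis $\{\eta_S\}$.  The $\eta_S$
therefore also form a basis for the cohomology of $\DR(0)(z)$.

Let $R$ be a sheaf of commutative $\cO'$-algebras.  (Only $\cO'$,
$\cO'[t]$, and $k_z$ will occur.)  By an {\it $R$-connection\/} we
mean an $\cO\otimes_{\cO'}R$-module $M$ with an $R$-linear integrable
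connection $\nabla:M\to M\otimes_{\cO}\Omega^1$.  We write $\DR(M)$
for its de Rham complex, $M^\nabla$ for its sheaf of horizontal
sections, and $\nabla_i$ for $\nabla(\delta_i)$.  Its $p$-curvature
$\psi:M\to M\otimes_{\cO'}\Omega'^{\,1}$ is given locally by
$\psi=\sum_i\psi_i\,\omega'_i$, where
\[ \psi_i=\nabla_i^p-\nabla_i\quad\text{for $i\leq l$},\qquad
\psi_i=\nabla_i^p\quad\text{for $i>l$}. \]
The $\psi_i$ are $\cO$-linear and commute with each other and with the
$\nabla_j$.  For the $\cO'[t]$-connection $(\cO[t],d+t\,df)$,
Jacobson's formula $(\delta+a)^p=\delta^p+a^p+\delta^{p-1}(a)$ gives
\begin{equation}\label{psi}
\psi_i=t^p(\delta_if)^p,\quad\text{i.~e.,}\quad \psi=t^p\,df'.
\end{equation}

\begin{lemma}\label{unit}
{\bf (a)} The complexes $\DR(f)$ and $\Kos(f)$ are acyclic outside
$Z$. \\
{\bf (b)} If $z\in Z$, there is a unit $w$ of the local ring
$\cO\otimes_{\cO'}k_z$ such that $dw+w\,df=0$.
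\end{lemma}

{\it Proof}.  Part (a) is clear for $\Kos(f)$.  Locally $\DR(f)$ is
the Koszul complex of the commuting operators
$\nabla_i=\delta_i+\delta_if$ on $\cO$.  Its cohomology is thus killed
by each $\nabla_i$, hence by each $\psi_i=(\delta_if)^p$.  This proves
part (a).

For part (b) we use the projector from the proof of Cartier descent
\cite[Theorem 5.1]{KA}.  Since $z\in Z$, the $\psi_i$ vanish on
$\cO\otimes_{\cO'}k_z$.  Define operators on this ring by
\[ \Pi_i=1-\nabla_i^{p-1}\quad\text{for $i\leq l$},\qquad
\Pi_i=\sum_{m=0}^{p-1}\frac{(-x_i)^m}{m!}\nabla_i^m
\quad\text{for $i>l$}. \]
The equation $\psi_i=0$ implies $\nabla_i\Pi_i=0$.  Furthermore,
$\Pi_i$ commutes with $\nabla_j$ for $j\neq i$, and $\Pi_i(a)\equiv
a\pmod{x_i}$ for all $a$.  Hence $w=\Pi_1\cdots\Pi_n(1)$ has the
required properties.

\medskip
We call such a $w$ a {\it horizontal unit for $f$ at $z$}.
Multiplication by $w$ is an isomorphism of $k_z$-connections
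\begin{equation}\label{mult}
(\cO\otimes_{\cO'}k_z,d)\to(\cO\otimes_{\cO'}k_z,d+df),
\end{equation}
so the $w\eta_S$ form a basis for the cohomology of $\DR(f)(z)$.

For an $R$-connection $M$, let $B(M)$ be the total complex of the
double complex
\[ (M\otimes_{\cO}\Omega^\bullet\otimes_{\cO'}\Omega'^{\,\bullet},
\nabla,\psi), \]
which was studied by Ogus \cite{O}.  Locally its boundary operator is
$\sum_i\omega_i\nabla_i+\sum_i\omega'_i\psi_i$, where all the
$\omega_i$ and $\omega'_j$ anticommute.  We construct a morphism
\[ \kappa_M:\DR(M)\to B(M) \]
in the derived category $D(R)$.

Let $\cD$ be the enveloping algebra of the Lie algebroid
$T_V(-\log\Delta)$.  The $R$-connections are the modules over
$\cD\otimes_{\cO'}R$.  The Spencer complex
$\cD\otimes_{\cO}\wedge^\bullet T_V(-\log\Delta)$ is a locally free
resolution of the $\cD$-module $\cO$ (see \cite{R}).  It remains a
resolution after tensoring with $R$, since all the sheaves involved
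are flat over $\cO'$.  Applying $\cH om(-,I)$ shows that
$I^\nabla\to\DR(I)$ is a quasi-isomorphism for every injective
$R$-connection $I$.  Now let $M\to I^\bullet$ be an injective
resolution.  Horizontal sections are killed by $\psi$, so we have maps
of total complexes
\begin{equation}\label{zigzag}
\DR(M)\to\DR(I^\bullet)\leftarrow(I^\bullet)^\nabla\to
B(I^\bullet)\leftarrow B(M).
\end{equation}
The functors $\DR$ and $B$ are exact, so the first, second, and fourth
arrows are quasi-isomorphisms.  We define $\kappa_M$ to be the
resulting morphism in $D(R)$.

\begin{lemma}\label{kappa}
{\bf (a)} The morphism $\kappa_M$ is independent of $I^\bullet$ and is
functorial in $M$. \\
{\bf (b)} If $M\to I^\bullet$ is any resolution by $R$-connections,
then the composition
\[ (I^\bullet)^\nabla\to\DR(I^\bullet)\cong\DR(M)
\xrightarrow{\kappa_M}B(M)\cong B(I^\bullet) \]
is the natural inclusion. \\
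{\bf (c)} If $M$ is flat over $R$ and $R\to R_1$ is a homomorphism of
$\cO'$-algebras, then $\kappa_M\otimes^{\bf L}_RR_1=\kappa_{M_1}$ in
$D(R_1)$, where $M_1=M\otimes_RR_1$.
\end{lemma}

{\it Proof}.  Any resolution maps to any injective resolution over a
given map of modules, uniquely up to homotopy, and (\ref{zigzag}) is
functorial in $I^\bullet$.  This gives (a) and (b).  Now take an
injective resolution of the $R_1$-connection $M_1$ and regard it as a
resolution by $R$-connections.  The first arrow in (b) is then a
quasi-isomorphism, so the morphisms $\kappa_{M_1}$ formed over $R$ and
over $R_1$ agree in $D(R)$.  Part (c) follows from (a), applied to
$M\to M_1$, and the adjunction between extension and restriction of
scalars.

\medskip
By (\ref{psi}), the connection $(\cO,d+df)$ gives a morphism
\[ \kappa:\DR(f)\to\DR(f)\otimes_{\cO'}\Kos(f). \]
If $z\in Z$, the boundary operator of $\Kos(f)(z)$ is zero.

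\begin{proposition}\label{fiber}
Let $z\in Z$ and let $w$ be a horizontal unit for $f$ at $z$.  On the
cohomology of the fibers at $z$,
\[ \kappa(w\eta_S)=w\prod_{i\in S}(\eta_i-\omega'_i). \]
\end{proposition}

{\it Proof}.  By Lemma \ref{kappa}(a),(c) and the isomorphism
(\ref{mult}), it is enough to prove that
$\kappa_M(\eta_S)=\prod_{i\in S}(\eta_i-\omega'_i)$ for the
$k_z$-connection $M=(\cO\otimes_{\cO'}k_z,d)$.  Let
$P=M\langle\xi_1,\dots,\xi_n\rangle$ be the divided power polynomial
algebra over $M$ and put $\partial_i=\partial/\partial\xi_i$.  Since
the $\eta_i$ are closed, the connection
\[ \nabla=d-\sum_{i=1}^n\eta_i\partial_i \]
on $P$ is integrable, and the $\partial_i$ are horizontal.  By the
divided power Poincar\'e Lemma, the complex
\[ I^\bullet=\Bigl(P\otimes_k\wedge^\bullet(e_1,\dots,e_n),\;
\sum_{i=1}^ne_i\partial_i\Bigr) \]
is a resolution of $M$ by $k_z$-connections.  The operators
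$\partial_i$, $\nabla_i$, and $\psi_i$ are derivations of $P$, so
$\DR(I^\bullet)$ and $B(I^\bullet)$ are differential graded algebras.

We have $\nabla_i\xi_j=0$ for $i\neq j$.  If $i\leq l$, then
$\nabla_i\xi_i=-1$, so $\psi_i\xi_i=1$.  If $i>l$, then
$\nabla_i\xi_i=-x_i^{p-1}$, so $\psi_i\xi_i=-(p-1)!=1$.  The boundary
of $\xi_i$ is therefore
\[ e_i-\eta_i\quad\text{in $\DR(I^\bullet)$},\qquad
e_i-\eta_i+\omega'_i\quad\text{in $B(I^\bullet)$}. \]
It follows that the cocycle $\prod_{i\in S}e_i$ of
$(I^\bullet)^\nabla$ is cohomologous to $\eta_S$ in $\DR(I^\bullet)$
and to $\prod_{i\in S}(\eta_i-\omega'_i)$ in $B(I^\bullet)$.  Lemma
\ref{kappa}(b) now gives the result.

\medskip
As a first application, we show that the existence of an isomorphism
(\ref{iso}) is detected by a single cohomology class.  This will be
needed in section 4.  For $f=0$ it should be compared with
\cite[Theorem 3.15]{IY}.

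\begin{proposition}\label{class}
The complexes $\DR(f)$ and $\Kos(f)$ are isomorphic in $D(\cO')$ if
and only if some class in
$H^n(V',\DR(f)\otimes(\Omega'^{\,n})^{-1})$ generates the sheaf
$\cH^n(\DR(f))\otimes(\Omega'^{\,n})^{-1}$.
\end{proposition}

{\it Proof}.  The inclusion of the top term defines such a class for
$\Kos(f)$, so the condition is necessary.  Conversely, a class of this
type is a morphism $\sigma:\Omega'^{\,n}[-n]\to\DR(f)$ that is
surjective on $\cH^n$.  The composition $\kappa\circ\sigma$
corresponds to a morphism
\[ \Psi:\Omega'^{\,n}[-n]\otimes\Kos(f)^\vee\to\DR(f), \]
whose source is isomorphic to $\Kos(f)$ by the self-duality of the
Koszul complex.  Outside $Z$ both sides are acyclic.  Let $z\in Z$.
Top cohomology commutes with passage to the fiber, so $\sigma$ sends a
generator of $\Omega'^{\,n}(z)$ to a nonzero multiple of
$w\eta_1\cdots\eta_n$.  By Proposition \ref{fiber},
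\[ \kappa(w\eta_1\cdots\eta_n)=\sum_S\pm\,w\eta_S\otimes\omega'_{S^c}, \]
where $S^c$ is the complement of $S$.  This tensor is nondegenerate,
so $\Psi$ is an isomorphism on the fiber at $z$.

\section{Functions on quasi-$F$-split varieties}

We first isolate the consequence of quasi-$F$-splitting that we need.
Let $T$ be a $k$-scheme containing $V$ as the closed subscheme defined
by an ideal $\cJ$ with $\cJ^2=0$.  If $\tilde a\in\cO_T$ lifts
$a\in\cO$, then $\tilde a^p$ depends only on $a$, and
$a'\mapsto\tilde a^p$ makes $\cO_T$ an $\cO'$-algebra.  We say that
$f\in\Gamma(V,\cO)$ is {\it split\/} if $T$ can be chosen so that

\smallskip\noindent
{\bf (S1)} the logarithmic structure defined by $\Delta$ extends to a
fine logarithmic structure on $T$; \\
{\bf (S2)} $f$ extends to a function $\tilde f$ on $T$; \\
{\bf (S3)} there is an $\cO'$-linear map $\tau:\cO_T\to\cO'$ with
$\tau(1)=1$.

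\begin{lemma}\label{witt}
Let $Y$ be a smooth quasi-$F$-split variety with a simple normal
crossing divisor $\Delta_Y$.  Let $f\in\Gamma(Y,\cO_Y)$ and let
$s_1,\dots,s_r$, $r\geq0$, be sections of line bundles
$L_1,\dots,L_r$ on $Y$.  Put $V=\Spec_Y\Sym(L_1\oplus\cdots\oplus
L_r)$ and let $\Delta$ be the inverse image of $\Delta_Y$.  Then the
function $f+s_1+\cdots+s_r$ on $V$ is split.
\end{lemma}

{\it Proof}.  Let $T_Y$ be the scheme $(Y,W_e(\cO_Y)/p)$, where $e$ is
chosen so that a retraction $\tau_Y:\cO_{T_Y}\to\cO_{Y'}$ exists.  The
product of two Witt vectors in the image of the Verschiebung is
divisible by $p$, so the ideal of $Y$ in $T_Y$ has square zero.  The
Teichm\"uller map is multiplicative.  Applied to transition functions,
it extends each line bundle $L$ on $Y$ to a line bundle $[L]$ on
$T_Y$, and each section $a$ of $L$ to a section $[a]$ of $[L]$.  In
particular, the line bundles and sections defining the components of
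$\Delta_Y$ extend, hence so does the logarithmic structure they
define.

Put $T=\Spec_{T_Y}\Sym([L_1]\oplus\cdots\oplus[L_r])$.  Then (S1)
holds by pullback, and (S2) holds with $\tilde f=[f]+\sum_j[s_j]$.
If $y_j$ is a local generator of $L_j$, define
\[ \tau\Bigl(\sum_{m\in{\bf N}^r}a_m[y]^m\Bigr)=
\sum_{m\in{\bf N}^r}\tau_Y(a_{pm})\,y'^{\,m}. \]
Since $\tau_Y([g]^pa)=g'\tau_Y(a)$, this does not depend on the choice
of the $y_j$, and it satisfies (S3).

\medskip
We now let the function vary.  Put
$\DR(tf)=(\Omega^\bullet[t],d+t\,df\wedge)$, a complex of
$\cO'[t]$-modules.

\begin{lemma}\label{rho}
If $f$ is split, there is a morphism $\rho:\DR(tf)\to\cO'[t]$ in
$D(\cO'[t])$ whose reduction modulo $t$ is a retraction of the
inclusion $\cO'\to\DR(0)$.
\end{lemma}

{\it Proof}.  Choose a finite affine open cover $\{U_\alpha\}$ of $V$.
Since $(V,\Delta)$ is logarithmically smooth, the identity map of $V$
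extends locally to a morphism $T\to V$ of logarithmic $k$-schemes, and
these extensions form a torsor under $\cH om_{\cO}(\Omega^1,\cJ)$ (see
\cite[(3.3) and Proposition 3.9]{K}).  Choose an extension over each
$U_\alpha$.  We obtain $k$-algebra sections
$\phi_\alpha:\cO\to\cO_T$ over $U_\alpha$ and $\cO$-linear maps
$\theta_{\alpha\beta}:\Omega^1\to\cJ$ over $U_\alpha\cap U_\beta$
such that
\begin{equation}\label{cocycle}
\phi_\beta-\phi_\alpha=\theta_{\alpha\beta}\circ d,\qquad
\theta_{\alpha\beta}+\theta_{\beta\gamma}=\theta_{\alpha\gamma}.
\end{equation}
Put $\epsilon_\alpha=\phi_\alpha(f)-\tilde f$, a section of $\cJ$, so
that $\epsilon_\beta-\epsilon_\alpha=\theta_{\alpha\beta}(df)$.
Define a $k[t]$-linear map from $\DR(tf)$ to the \v{C}ech resolution
of the sheaf $\cO_T[t]$ by
\begin{align*}
g&\mapsto(\phi_\alpha(g)+tg\epsilon_\alpha)_\alpha
&&\text{for $g\in\cO$,}\\
\omega&\mapsto(\theta_{\alpha\beta}(\omega))_{\alpha,\beta}
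&&\text{for $\omega\in\Omega^1$,}
\end{align*}
and by zero in higher degrees.  This map is $\cO'[t]$-linear.  By
(\ref{cocycle}), the \v{C}ech boundary of the image of $g$ is
$(\theta_{\alpha\beta}(dg+tg\,df))_{\alpha,\beta}$, and the image of
$\omega$ is a cocycle.  It is thus a map of complexes, and it defines
a morphism $\DR(tf)\to\cO_T[t]$ in $D(\cO'[t])$.  Modulo $t$, its
restriction to $\cO'$ is the structure map $\cO'\to\cO_T$.  Composing
with $\tau$ gives $\rho$.

\begin{proposition}\label{generic}
Suppose that $f$ is split and $Z$ is proper.  For all but finitely
many $c\in k^\times$ there is an isomorphism
$a_c:\Kos(f)\to\DR(cf)$ in $D(\cO')$ with the following property.  For
each $z\in Z$ there is a horizontal unit $w_c$ for $cf$ at $z$ such
that, on the cohomology of the fibers at $z$,
\begin{equation}\label{ac}
a_c(\omega'_S)=(-c^p)^{|S|}\,w_c\eta_S\quad\text{for all $S$.}
\end{equation}
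\end{proposition}

{\it Proof}.  Put $C=(\Omega'^{\,\bullet}[t],t^pdf'\wedge)$.  By
(\ref{psi}), the connection $(\cO[t],d+t\,df)$ and Lemma \ref{rho}
give a morphism of perfect complexes of $\cO'[t]$-modules
\[ \Phi:\DR(tf)\xrightarrow{\kappa}\DR(tf)\otimes_{\cO'[t]}C
\xrightarrow{\rho\otimes1}C. \]
Let $\Sigma\subseteq V'\times{\bf A}^1$ be the support of its cone, a
closed subset.  Setting $t=c$ gives a morphism
$\Phi_c:\DR(cf)\to(\Omega'^{\,\bullet},c^pdf'\wedge)=\Kos(cf)$.

Suppose that $c\,df$ vanishes at $z$, and let $w$ be a horizontal unit
for $cf$ at $z$.  The fiber of $\rho$ at $(z,c)$ kills all cohomology
of positive degree and sends $w$ to some $\lambda\in k$.  By Lemma
\ref{kappa}(c) and Proposition \ref{fiber}, applied to $cf$,
\begin{equation}\label{Phi}
\Phi_c(w\eta_S)=(-1)^{|S|}\lambda\,\omega'_S.
\end{equation}
Thus $(z,c)\in\Sigma$ if and only if $\lambda=0$.  If $c=0$, this
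applies to every $z$ with $w=1$ and $\lambda=1$.  If $c\neq0$ and
$z\notin Z$, both fibers are acyclic by Lemma \ref{unit}(a).  Hence
\[ \Sigma\subseteq Z'\times({\bf A}^1\setminus\{0\}). \]
Since $Z$ is proper, the image of $\Sigma$ in ${\bf A}^1$ is closed.
It does not contain $0$, so it is finite.  For $c\neq0$ outside this
image, $\Phi_c$ is an isomorphism.  Let $a_c$ be the composition of
the isomorphism $\Kos(f)\to\Kos(cf)$ given by multiplication by
$c^{pi}$ in degree $i$ with $\Phi_c^{-1}$.  Then (\ref{ac}) follows
from (\ref{Phi}), with $w_c=\lambda^{-1}w$.

\medskip
It remains to remove the exceptional values of $c$.

\begin{theorem}\label{split}
If $f$ is split and $Z$ is proper, then $\DR(f)\cong\Kos(f)$ in
$D(\cO')$.
\end{theorem}

{\it Proof}.  Since $k$ is infinite, we can choose $b,c\in k^\times$
with $b+c=1$ for which Proposition \ref{generic} provides $a_b$ and
$a_c$.  Let $\mu$ be the comultiplication of the exterior algebra
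$\Omega'^{\,\bullet}$, i.~e., the homomorphism of graded algebras
with $\mu(\omega)=\omega\otimes1+1\otimes\omega$ for $1$-forms
$\omega$.  The boundary operator of $\Kos(f)\otimes\Kos(f)$ is left
multiplication by $\mu(df')$, so $\mu$ is a map of complexes from
$\Kos(f)$ to $\Kos(f)\otimes\Kos(f)$.  By the Leibniz rule, the
exterior product is a map of complexes from $\DR(bf)\otimes\DR(cf)$ to
$\DR(f)$.  We may therefore form the composition
\[ a:\Kos(f)\xrightarrow{\mu}\Kos(f)\otimes\Kos(f)
\xrightarrow{a_b\otimes a_c}\DR(bf)\otimes\DR(cf)
\xrightarrow{\wedge}\DR(f), \]
all tensor products being taken over $\cO'$.  On the cohomology of the
fibers at $z\in Z$, equation (\ref{ac}) gives
\[ a(\omega'_S)=w_bw_c\prod_{i\in S}(-b^p\eta_i-c^p\eta_i)
=(-1)^{|S|}w_bw_c\,\eta_S. \]
The product $w_bw_c$ is a horizontal unit for $f$ at $z$, so these
classes form a basis.  Outside $Z$ both complexes are acyclic.  Thus
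$a$ is an isomorphism on all fibers, which proves the theorem.

\medskip
Together with the case $r=0$ of Lemma \ref{witt}, this proves Theorem
\ref{main} when $X=Y$.

\section{Complete intersections and zero loci}

We now complete the proof of Theorem \ref{main}, using the notation of
the introduction.  We write $f$ also for the given function on $Y$,
and $\iota:X\to Y$ for the inclusion.  All differential forms have
logarithmic poles along the inverse image of $\Delta_Y$, and this is
omitted from the notation.

Let $\pi:V=\Spec_Y\Sym E\to Y$ be the total space of $E^\vee$.
Sections of $E$ are functions on $V$, and we put $G=f+s$.  If
$y_1,\dots,y_r$ is a local frame of $E$, then
\[ G=f+y_1s_1+\cdots+y_rs_r, \]
where now $s_1,\dots,s_r\in\cO_Y$ are local equations for $X$.  By
transversality, the forms $ds_1,\dots,ds_r$ are locally part of a
basis of $\Omega^1_Y|_X$, and the quotient by their span is
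$\Omega^1_X$.  The zero scheme of $dG$ is defined by
\[ s_1=\cdots=s_r=0,\qquad df+y_1ds_1+\cdots+y_rds_r=0, \]
so $\pi$ maps it isomorphically onto $Z$.

The next result compares the complexes of $G$ with those of $f|_X$.
In characteristic zero, comparisons of this type for de Rham
cohomology are proved in \cite{AS1} and \cite{DMSS}.  We follow the
treatment of the Koszul complex in \cite[Section 3]{AS2}, which is
valid in every characteristic.

\begin{proposition}\label{cayley}
For $u=0,1$ there is an isomorphism
\[ \pi_*(\Omega^\bullet_V,ud+dG\wedge)\cong
\iota_*(\Omega^\bullet_X,ud+df\wedge)[-2r], \]
in $D(\cO_Y)$ if $u=0$ and in $D(\cO_{Y'})$ if $u=1$.
\end{proposition}

{\it Proof}.  Denote the left-hand side by $(C,\partial)$.  A local
frame of $E$ identifies it with the total complex of the double
complex
\[ C^{a,b}=\Omega^a_Y[y_1,\dots,y_r]\otimes\wedge^b(dy_1,\dots,dy_r), \]
whose boundary operators are
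\[ \partial_h=ud_Y+\Bigl(df+\sum_jy_jds_j\Bigr)\wedge,\qquad
\partial_v=ud_y+\Bigl(\sum_js_jdy_j\Bigr)\wedge. \]
The subsheaf $N_0=\bigoplus_{b<r}C^{a,b}$ does not depend on the
frame, since its part of degree $m$ consists of the $m$-forms in the
ideal generated by $\Omega_Y^{\geq m-r+1}$.  Hence $N=N_0+\partial
N_0$ is a globally defined subcomplex of $C$.  Put $Q=C/N$.  Locally,
$Q^{a+r}=C^{a,r}/\partial_vC^{a,r-1}$.

Filter each column by degree in $y_1,\dots,y_r$.  The associated
graded complex is the Koszul complex of $s_1,\dots,s_r$ on
$\Omega^a_Y[y]$, which is exact except in degree $r$.  The columns are
therefore exact except in degree $r$.  It follows that $C\to Q$ is a
quasi-isomorphism and that
\begin{equation}\label{grQ}
{\rm gr}\,Q^{a+r}=(\Omega^a_Y|_X)[y]\,dy_1\wedge\cdots\wedge dy_r.
\end{equation}

Put $\Theta=ds_1\wedge\cdots\wedge ds_r\wedge dy_1\wedge\cdots\wedge
dy_r$.  For a form $\omega$ on $X$ with local lifting $\tilde\omega$
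to $Y$, let $\gamma(\omega)$ be the class of
$\Theta\wedge\tilde\omega$ in $Q$.  If $\beta$ is a form on $Y$, then
\begin{equation}\label{zero}
s_j\beta\wedge dy_1\wedge\cdots\wedge dy_r=\pm\,\partial_v(\beta\wedge
dy_1\wedge\cdots\wedge\widehat{dy_j}\wedge\cdots\wedge dy_r)\in N.
\end{equation}
Since also $\Theta\wedge ds_j=0$, the class $\gamma(\omega)$ does not
depend on the lifting.  A change of frame transforms $(s_j)$ and
$(y_j)$ by mutually contragredient matrices.  It thus changes
$\Theta\wedge\tilde\omega$ by elements of $N_0$ and elements of the
form (\ref{zero}), so $\gamma$ is globally defined.  The form $\Theta$
has even degree and satisfies $d\Theta=0$ and
$dG\wedge\Theta=df\wedge\Theta$.  Hence
\[ \gamma:\iota_*(\Omega^\bullet_X,ud+df\wedge)[-2r]\to Q \]
is a map of complexes, with the required linearity.

We check locally that $\gamma$ is a quasi-isomorphism.  Give weight
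$m-a$ to the terms of $Q^{a+r}$ of degree $m$ in $y$, and give weight
$-i-r$ to $\Omega^i_X$.  This defines increasing filtrations that are
exhaustive, bounded below, and preserved by $\gamma$.  The operator
$\sum_jy_jds_j\wedge$ preserves weights, while $ud_Y+df\wedge$ lowers
them.  By (\ref{grQ}), the associated graded map is, up to shift and
signs,
\[ (\Omega^\bullet_X,0)[-r]\to
\Bigl((\Omega^\bullet_Y|_X)[y],\sum_jy_jds_j\wedge\Bigr),\qquad
\omega\mapsto ds_1\wedge\cdots\wedge ds_r\wedge\tilde\omega. \]
If we complete $ds_1,\dots,ds_r$ to a basis of $\Omega^1_Y|_X$, the
target becomes the tensor product of $(\Omega^\bullet_X,0)$ with the
Koszul complex of the regular sequence $y_1,\dots,y_r$ on $\cO_X[y]$.
So this map is a quasi-isomorphism, and the proposition follows.

\medskip
{\it Proof of Theorem\/} \ref{main}.  The function $G$ on $V$ is
split.  Under hypothesis (i) this is Lemma \ref{witt}, and under
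hypothesis (ii) it is the case $r=0$ of that lemma applied to $V$.
The zero scheme of $dG$ is proper, so Theorem \ref{split} gives
$\DR(G)\cong\Kos(G)$.  We take the direct image under the affine
morphism $V'\to Y'$ and use Proposition \ref{cayley} twice, with $u=1$
for $V$ and with $u=0$ for $V'$.  The result is an isomorphism
\begin{equation}\label{push}
\iota'_*\DR(f|_X)\cong\iota'_*\Kos(f|_X)\quad\text{in $D(\cO_{Y'})$.}
\end{equation}

We must still pass from $Y'$ to $X'$.  By the adjunction formula,
$\Omega^n_{X'}$ is the restriction of the line bundle
$A=\Omega^{n+r}_{Y'}\otimes\det E'$.  For $C\in D(\cO_{Y'})$, consider
the condition that some class in $H^n(Y',C\otimes A^{-1})$ generate
$\cH^n(C)\otimes A^{-1}$.  It holds for the right-hand side of
(\ref{push}), hence for the left-hand side.  This says that
$\DR(f|_X)$ satisfies the condition of Proposition \ref{class} on $X$,
and that proposition gives (\ref{iso}).

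\section{Degeneration and vanishing}

We conclude with the proof of Corollary \ref{cor}.  For a line bundle
$L$ on $X$, put
\[ h^m(L)=\dim_kH^m(X,(\Omega^\bullet,df\wedge)\otimes L) \]
and consider the complex of vector bundles on $X'\times{\bf A}^1$
\[ C_L=F_*(\Omega^\bullet[u],ud+df\wedge)\otimes_{\cO_{X'}}L'. \]
Since $F^*L'\cong L^p$, its restriction to $u=0$ is
$F_*((\Omega^\bullet,df\wedge)\otimes L^p)$.  After rescaling the
terms, its restriction to $u=c\neq0$ is $\DR(c^{-1}f)\otimes L'$.  By
Theorem \ref{main} and another rescaling, this is isomorphic to
$\Kos(f)\otimes L'$.  Thus
\begin{equation}\label{dims}
\dim_kH^m(X',C_L|_{u=c})=\begin{cases}h^m(L)&\text{if $c\neq0$,}\\
h^m(L^p)&\text{if $c=0$.}\end{cases}
\end{equation}

All these restrictions are acyclic outside $Z$.  The cohomology
sheaves of $C_L$ are therefore supported on $Z'\times{\bf A}^1$, which
is proper over ${\bf A}^1$.  Hence the $k[u]$-modules
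$H^m_L=H^m(X'\times{\bf A}^1,C_L)$ are finitely generated.  For each
$c\in k$ there is an exact sequence
\[ 0\to H^m_L/(u-c)H^m_L\to H^m(X',C_L|_{u=c})\to
\ker(u-c\mid H_L^{m+1})\to0. \]
Taking $c$ general shows that $H^m_L$ has rank $h^m(L)$.  If
$L=\cO_X$, the dimension (\ref{dims}) equals this rank for every $c$,
so $H^m_L$ has no torsion.  This proves parts (a) and~(b).

For arbitrary $L$, taking $c=0$ gives $h^m(L)\leq h^m(L^p)$.  As in
Raynaud's argument \cite[Section 2]{DI}, we iterate this inequality to
get
\begin{equation}\label{iterate}
h^m(L)\leq h^m(L^{p^e})\quad\text{for all $e\geq0$.}
\end{equation}
The cohomology sheaves of $(\Omega^\bullet,df\wedge)$ are coherent
$\cO_Z$-modules and vanish in degrees $>n$.  If $L$ is ample on $Z$,
Serre's vanishing theorem therefore shows that $h^m(L^{p^e})=0$ for
$m>n$ and $e$ large.  Part (c) now follows from (\ref{iterate}).

\end{document}
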